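\documentclass[prl,twocolumn]{revtex4}

\usepackage{amsmath, amssymb}

\begin{document}

\title{Magnetoconductivity of a Bychkov-Rashba channel of arbitrary width.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact formula is obtained for the diffusive magnetoconductivity of
a two-dimensional channel with Bychkov-Rashba spin-orbit interaction.
It is a single integral involving a determinant of parabolic cylinder
functions, and it holds for all ratios of the width to the magnetic,
dephasing and spin precession lengths.
For a wide channel it yields the known digamma formula of the infinite
plane plus an explicit edge term, up to an exponentially small
remainder.
For a narrow channel a closed form is found that allows for Rashba and
Dresselhaus terms together, and whose absolute error tends to zero in
the crossover from antilocalization to localization. It shows that
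spin precession weakens the orbital dephasing of the triplet modes.
\end{abstract}

\maketitle

Spin-orbit (SO) couplings are routinely measured by fitting the
quantum interference correction to the magnetoconductivity,
$\Delta\sigma(B)$. The samples are often channels whose width $W$ is
comparable to one of the lengths that control the interference. In
that case neither the formulas for a plane nor those for a thin wire
apply, and a formula valid at every width is needed.

For the Bychkov-Rashba interaction~\cite{rashba},
\begin{equation}
H=\frac{\vec p\;^2}{2m}+\alpha_{so}\,\vec\sigma\cdot(\hat z\times\vec p\;)~,
\end{equation}
the spin precesses with wave number $Q=2m\alpha_{so}/\hbar$, and
impurity scattering turns this precession into D'yakonov-Perel'
relaxation~\cite{dp}. Besides $1/Q$, the relevant lengths are the
magnetic length $l_B=\sqrt{\hbar/2eB}$ and the dephasing length
$L_\varphi=\sqrt{D\tau_\varphi}$, where $D$ is the diffusion constant.

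The infinite plane is well understood. The theory of Hikami, Larkin
and Nagaoka~\cite{HLN} was extended to precessing spins in
Refs.~\cite{ILP,knap}, in the form of a series over Landau levels.
Punnoose~\cite{punnoose} summed this series in terms of digamma
functions. Later work went beyond the diffusion
approximation~\cite{golub} and gave approximate closed forms for
coexisting Rashba and Dresselhaus
terms~\cite{weigele,marinescu,kammermeier}.

Less is known for channels. The spinless thin wire was treated by
Altshuler and Aronov~\cite{AA}. At $B=0$, confinement is known to slow
down spin relaxation~\cite{malshukov,AF} and to bind a spin mode to
each edge~\cite{schwab}. Kettemann~\cite{kettemann} obtained
$\Delta\sigma(B)$ for narrow wires by keeping only the lowest
transverse mode. Wenk and Kettemann~\cite{WK10} included the higher
modes by numerical diagonalization, and also studied the dependence on
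the direction of the wire~\cite{WK11}. In Refs.~\cite{kettemann,WK10}
the Cooperon is diagonalized at $B=0$, and the orbital effect of the
field is then added as a dephasing rate common to all modes. This
prescription is approximate, and it does not reproduce the formula of
Ref.~\cite{punnoose} as $W\to\infty$.

In this paper the channel problem is solved without truncating the
transverse modes and with the field treated exactly. The sum over all
modes is done analytically, leaving one integral over the momentum
along the channel. The solution includes the spin relaxation due to a
cubic Dresselhaus term, and it also covers a linear Dresselhaus term in
place of the Rashba term. The formulas of Refs.~\cite{punnoose} and
\cite{kettemann} are recovered as limits, and the leading correction
to each is found.

The model is that of Refs.~\cite{kettemann,WK10}. The mean free time
$\tau$ is short enough for the motion to be diffusive on the scales
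$W$, $l_B$, $L_\varphi$ and $1/Q$. The walls at $y=\pm W/2$ conserve
spin, and the Zeeman splitting is neglected. Units with $4e/\hbar=1$
are used, so that fields are inverse squared lengths:
$B_\varphi=L_\varphi^{-2}$, $B_{so}=Q^2$ and $B_{tr}=1/D\tau$. At
momentum $k$ along the channel, the inverse Cooperon divided by $D$ is
\begin{subequations}
\label{eqn:H}
\begin{align}
\mathcal H&=(p+\mathbf Q_x\!\cdot\mathbf S)^2-\mathcal D^2
+B_3(\mathbf S^2-S_z^2)+B_\varphi~,\\
p&=k+By/2~,\qquad \mathcal D=\partial_y+i\,\mathbf Q_y\!\cdot\mathbf S~,
\end{align}
\end{subequations}
with $\mathcal D\Psi=0$ at the walls. Here $\mathbf S$ is the total
spin of the two interfering waves, and $B_3\geq0$ is the relaxation
field of the cubic term~\cite{ILP,knap}. The in-plane vectors
$\mathbf Q_x$ and $\mathbf Q_y$ describe the linear SO terms. For a
pure Rashba or a pure Dresselhaus term they are orthogonal and have the
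same length $Q$.

Let $R_s$ and $R_t$ denote $R=\mathrm{Tr}\,\mathcal H^{-1}$ in the
singlet and triplet sectors. The conductivity correction is
\begin{equation}
\delta\sigma(B)=\frac{2\sigma_0}{W}\int_{-\infty}^{\infty}dk\,(R_s-R_t)~,
\qquad \sigma_0=\frac{e^2}{2\pi h}~.
\label{eqn:sigma}
\end{equation}
As usual~\cite{CS}, short times are cut off by subtracting the same
expression with $B_\varphi$ replaced by $B_{tr}$. The
magnetoconductivity $\Delta\sigma(B)=\delta\sigma(B)-\delta\sigma(0)$
is taken in the limit $B_{tr}\to\infty$.

One estimate controls this limit and will be needed again later. In a
basis where $S_x$ and $S_y$ are real, complex conjugation combined with
$y\to-y$ reverses $B$ at fixed $k$. Time reversal reverses both $B$
and $k$. Hence $R$ is even in each of them, and we take $B\geq0$. With
$G=\mathcal H^{-1}$ and $\Pi=p+\mathbf Q_x\cdot\mathbf S$,
\begin{equation}
\partial_B^2R=2\,\mathrm{Tr}(G\,y\Pi\,G\,y\Pi\,G)
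-\tfrac12\mathrm{Tr}(G\,y^2G)~.
\end{equation}
Both traces are nonnegative. Since $\|\Pi G^{1/2}\|\leq1$ and
$|y|\leq W/2$, it follows that
$|\partial_B^2R|\leq\frac12W^2\|G\|\,\mathrm{Tr}\,G$. Let $d(k)$ be the
distance from $k$ to the three intervals $|k+mQ_x|\leq BW/4$,
$m=0,\pm1$, and put $\rho^2=d^2+B_\varphi$. For all fields up to $B$
one has $\mathcal H\geq-\mathcal D^2+\rho^2$, and the eigenvalues of
$-\mathcal D^2$ are $(n\pi/W)^2$, $n\geq0$, for each spin component.
Taylor's theorem then gives, in either sector,
\begin{equation}
|R(B)-R(0)|\leq\frac{3B^2W^2}{4}
\left(\frac1{\rho^4}+\frac{W}{2\rho^3}\right)~.
\label{eqn:bound}
\end{equation}
Thus the integral for $\Delta\sigma$ converges absolutely, and the
cutoff term drops out of it as $B_{tr}\to\infty$.

The trace $R$ can be found without knowing the eigenvalues, by the
method of Gel'fand and Yaglom~\cite{GY}. Let $Y_\pm(y)$ be the matrix
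solutions of $\mathcal HY=0$ with $Y_\pm=1$ and $\mathcal DY_\pm=0$ at
$y=\pm W/2$. Their Wronskian
$\mathsf W=Y_+^\dagger\mathcal DY_--(\mathcal DY_+)^\dagger Y_-$ is
constant and equals $\mathcal DY_-(W/2)$. The Green function is
$Y_-(y)\mathsf W^{-1}Y_+^\dagger(y')$ for $y\leq y'$.
Let a dot denote $\partial/\partial B_\varphi$. Because
$\mathcal H\dot Y_-=-Y_-$, the matrix
$Y_+^\dagger\mathcal D\dot Y_--(\mathcal DY_+)^\dagger\dot Y_-$ has
$y$ derivative $Y_+^\dagger Y_-$. It vanishes at $-W/2$ and equals
$\dot{\mathsf W}$ at $W/2$. Therefore
$R=\mathrm{tr}\,\mathsf W^{-1}\dot{\mathsf W}$, or
\begin{equation}
R=\frac{\partial\ln F}{\partial B_\varphi}~,\quad
F=\det\begin{pmatrix}\mathcal DY(\frac W2)\\[2pt]
\mathcal DY(-\frac W2)\end{pmatrix}\Big/
\det\begin{pmatrix}Y\\ \mathcal DY\end{pmatrix}.
\label{eqn:GY}
\end{equation}
Here the columns of $Y$ are any basis of solutions, six for the triplet
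and two for the singlet. The denominator does not depend on $y$,
because $\mathrm{tr}\,\mathbf S=0$. The ratio does not depend on the
basis, and it equals $\det\mathsf W$ in the basis with unit initial
data at $-W/2$. Factors in $F$ that do not depend on $B_\varphi$ will
be dropped.

Now let $\mathbf Q_x\cdot\mathbf S=QS_1$ and
$\mathbf Q_y\cdot\mathbf S=QS_2$ be orthogonal spin components. Let
$|0\rangle$ and $|\pm\rangle$ be the standard eigenstates of
$-i[S_1,S_2]=\pm S_z$, and write $\Psi=(\xi,\eta,\zeta)$ in the basis
$(|+\rangle+|-\rangle)/\sqrt2$, $(|+\rangle-|-\rangle)/\sqrt2$,
$|0\rangle$. Then
$\mathcal D\Psi=(\xi',\eta'+Q\zeta,\zeta'-Q\eta)$. With
\begin{equation}
M=B_\varphi+B_{so}+B_3~,\qquad \mathcal L=-\partial_y^2+p^2+M~,
\end{equation}
the triplet equation $\mathcal H\Psi=0$ becomes
\begin{subequations}
\label{eqn:system}
\begin{gather}
\mathcal L\xi+2Qp\zeta=0~,\qquad \mathcal L\eta-2Q\zeta'=0~,
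\label{eqn:sysa}\\
(\mathcal L+B_{so}+B_3)\zeta+2Q(p\xi+\eta')=0~.
\label{eqn:sysb}
\end{gather}
\end{subequations}

The key observation is that this system separates into three scalar
equations, although the walls destroy the Landau
levels~\cite{note:ansatz}. Let $f$ be any solution of
$\mathcal Lf=\Lambda f$, normalizable or not. Then
$\mathcal L(pf)=\Lambda pf-Bf'$ and $\mathcal Lf'=\Lambda f'-Bpf$.
Consequently
\begin{equation}
\Psi=\begin{pmatrix}-2Q(\Lambda pf+Bf')\\ 2Q(Bpf+\Lambda f')\\
(\Lambda^2-B^2)f\end{pmatrix}
\label{eqn:psi}
\end{equation}
satisfies Eq.~(\ref{eqn:sysa}) for every $\Lambda$. Using
$f''=(p^2+M-\Lambda)f$ one finds
$p\xi+\eta'=Q[B^2+2\Lambda(M-\Lambda)]f$. So Eq.~(\ref{eqn:sysb})
holds as well if $\lambda=\Lambda/B$ is a root of
\begin{equation}
P(\lambda)=\lambda^3+(b_3-3b_{so})\lambda^2+(4b_{so}\mu-1)\lambda
+b_{so}-b_3~,
\label{eqn:cubic}
\end{equation}
where $\mu=M/B$ and $b_i=B_i/B$. With $T=2p^2+2M-\Lambda$, the same
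substitution gives
\begin{equation}
\mathcal D\Psi=\begin{pmatrix}-Q(BTf+2\Lambda pf')\\
Q(\Lambda Tf+2Bpf')\\
(\Lambda^2-2Q^2\Lambda-B^2)f'-2Q^2Bpf\end{pmatrix}.
\label{eqn:dpsi}
\end{equation}

In the variable $z=2p/\sqrt B$ the scalar equation is Weber's equation.
For each root $\lambda_j$, $j=1,2,3$, it has the solutions
$D_{\nu_j}(\pm z)$, where $D_\nu$ is the parabolic cylinder function
and
\begin{equation}
\nu_j=\lambda_j-\mu-\tfrac12~.
\label{eqn:nu}
\end{equation}
Their Wronskian is $\sqrt{2\pi}/\Gamma(-\nu_j)$~\cite{dlmf}. This
supplies the six columns of $Y$.

The denominator of Eq.~(\ref{eqn:GY}) is the product of the three
Wronskians and the determinant of the linear map from $(f_j,f_j')$ to
$(\Psi,\mathcal D\Psi)$. It may be evaluated at $p=0$, where this map
splits into two $3\times3$ blocks. The block acting on the $f_j$ has
the rows
\[
\Lambda_j^2-B^2~,\quad -QB(2M-\Lambda_j)~,\quad
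Q\Lambda_j(2M-\Lambda_j)~,
\]
and the block acting on the $f_j'$ has the rows
\[
-2QB~,\quad 2Q\Lambda_j~,\quad \Lambda_j^2-2Q^2\Lambda_j-B^2~.
\]
Up to sign their determinants are $Q^2B(4M^2-B^2)V$ and $4Q^2BV$, with
$V=\prod_{i<j}(\Lambda_i-\Lambda_j)$. The reciprocal of the denominator
is therefore proportional to
\begin{equation}
\mathcal N=\frac{\prod_j\Gamma(-\nu_j)}
{(4\mu^2-1)\prod_{i<j}(\lambda_i-\lambda_j)^2}~.
\label{eqn:N}
\end{equation}
The numerator is read off from Eq.~(\ref{eqn:dpsi}). Replacing
$D_\nu(z)$ by $D_\nu(-z)$ amounts to reversing $z$ and changing the
sign of the third row.

The reference value at $B=0$ is elementary. Put $r_0^2=k^2+M$ and
$r_\pm^2=r_0^2-\Lambda_\pm$, with $\mathrm{Re}\,r_j>0$, where
$\Lambda_\pm$ are the roots of
\begin{equation}
\Lambda^2+(B_3-3B_{so})\Lambda+4B_{so}M=0~.
\label{eqn:quad}
\end{equation}
Equation~(\ref{eqn:system}) is solved by $\Psi=(-f',kf,0)$ with
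$f''=r_0^2f$, and by $\Psi=(-2Qkf,2Qf',\Lambda_\pm f)$ with
$f''=r_\pm^2f$. Choosing hyperbolic sines and cosines for $f$ separates
the solutions into two parity sectors, so that both determinants in
Eq.~(\ref{eqn:GY}) factorize. In the sector with $\xi$ and $\zeta$
even, the values of $(\xi,\zeta,(\mathcal D\Psi)_2)$ at $y=0$ have the
determinant $\pm2QMr_0(\Lambda_+-\Lambda_-)$. In the other sector, the
values of $(\eta,(\mathcal D\Psi)_1,(\mathcal D\Psi)_3)$ have the
determinant $\pm2QMr_+r_-(\Lambda_+-\Lambda_-)$.

Collecting these results in Eq.~(\ref{eqn:sigma}) gives
\begin{widetext}
\begin{subequations}
\label{eqn:main}
\begin{align}
\frac{\Delta\sigma(B)}{\sigma_0}&=\frac4W\int_0^\infty dk\;
\frac{\partial}{\partial B_\varphi}
\ln\frac{F_s(B)\,F_t(0)}{F_t(B)\,F_s(0)}~,\\
F_t(B)&=\mathcal N\,\det\begin{pmatrix}
\mathsf A(z_+)&\mathsf J\,\mathsf A(-z_+)\\
\mathsf A(z_-)&\mathsf J\,\mathsf A(-z_-)\end{pmatrix},\qquad
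z_\pm=\frac{2k\pm BW/2}{\sqrt B}~,\qquad
\mathsf J=\mathrm{diag}(1,1,-1)~,\\
F_s(B)&=\Gamma(-\nu)\left[D'_\nu(z_+)D'_\nu(-z_-)
-D'_\nu(z_-)D'_\nu(-z_+)\right],\qquad \nu=-\tfrac12-b_\varphi~,\\
F_t(0)&=\frac{\det\mathsf C\;\det\tilde{\mathsf C}}
{M^2r_0r_+r_-(\Lambda_+-\Lambda_-)^2}~,\qquad
F_s(0)=r\sinh rW~,\qquad r=\sqrt{k^2+B_\varphi}~.
\end{align}
\end{subequations}
The $3\times3$ matrices $\mathsf A$ and $\mathsf C$ have the columns
\begin{equation}
\mathsf A_j(z)=\begin{pmatrix}
t_jD_{\nu_j}(z)+\lambda_jzD'_{\nu_j}(z)\\
\lambda_jt_jD_{\nu_j}(z)+zD'_{\nu_j}(z)\\
(\lambda_j^2-2b_{so}\lambda_j-1)D'_{\nu_j}(z)-b_{so}zD_{\nu_j}(z)
\end{pmatrix},\quad
\mathsf C_0=\begin{pmatrix}r_0^2s_0\\ kr_0c_0\\ -Qks_0\end{pmatrix},\quad
\mathsf C_\pm=\begin{pmatrix}2Qkr_\pm s_\pm\\
Q(2r_\pm^2+\Lambda_\pm)c_\pm\\
(\Lambda_\pm-2Q^2)r_\pm s_\pm\end{pmatrix},
\label{eqn:columns}
\end{equation}
\end{widetext}
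where $t_j=z^2/2+2\mu-\lambda_j$, $s_j=\sinh(r_jW/2)$ and
$c_j=\cosh(r_jW/2)$. The matrix $\tilde{\mathsf C}$ is $\mathsf C$ with
$s_j$ and $c_j$ interchanged.

The principal result of this work is Eq.~(\ref{eqn:main}), with the
roots taken from Eqs.~(\ref{eqn:cubic}) and (\ref{eqn:quad}). Within
the model (\ref{eqn:H}) it is exact for all $W$, $B$, $B_{so}$, $B_3$
and $B_\varphi>0$. The roots may be complex, but $F_t$ is symmetric in
them and the integrand is real. The singularities at coinciding roots,
at $2\mu=1$ and at the poles of $\Gamma$ are removable, since
$\det\mathsf W$ is analytic in all parameters.

Two checks are easily made. For $B_{so},B_3\to0$ the roots are
$\lambda=0,\pm1$, and the recurrence relations for $D_\nu$ give
$F_t\propto F_s^3$, as they must. For $B=B_3=k=0$ and $W\to\infty$, the
condition $\det\mathsf C=0$ has the solution
$M^2=(B_{so}-M)r_+r_-$, with $r_+^2r_-^2=M(M+B_{so})$. This gives
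$-B_\varphi=\frac12(3-\sqrt5)B_{so}\approx0.382B_{so}$, which is the
relaxation rate of the edge mode of Ref.~\cite{schwab}.

We next examine $(i)$ wide and $(ii)$ narrow channels.

$(i)$ In the infinite plane, the $3\times3$ Landau level block with
index $n\geq1$ has the determinant
$P(n+\frac12+\mu)=\prod_j(n-\nu_j)$ in units of $B$. The $2\times2$
block at $n=0$ has the determinant $\prod_j(-\nu_j)/(\mu-\frac12)$, and
there is one further level at $\mu+\frac12$. Summing the logarithmic
derivatives gives
\begin{align}
\frac{\delta\sigma_{2D}}{\sigma_0}={}&\sum_ju_j\,\psi(-\nu_j)
-\psi\!\left(\tfrac12+b_\varphi\right)\nonumber\\
&+\frac{4}{4\mu^2-1}-2\ln\frac{B_{tr}}{B}~,
\label{eqn:2D}
\end{align}
where $u_j=1+4b_{so}\lambda_j/P'(\lambda_j)$ and $\psi$ is the digamma
function. For $B_3=0$ this is the formula of Ref.~\cite{punnoose}. We
now show that at finite width
\begin{subequations}
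\label{eqn:wide}
\begin{align}
\Delta\sigma(B)&=\Delta\sigma_{2D}(B)
+\sigma_0\frac{\mathcal E(B)-\mathcal E(0)}{W}+\varrho~,\\
\mathcal E&=2\int_{-\infty}^\infty dk\,
\frac{\partial}{\partial B_\varphi}\ln\frac{\Phi_s}{\Phi_t}~,
\label{eqn:edge}\\
|\varrho|&\leq288\,\sigma_0\,
\frac{K_0(2W/L_\varphi)}{1-e^{-2W/L_\varphi}}~,
\label{eqn:rem}
\end{align}
\end{subequations}
where $K_0$ is the Macdonald function and, with $z=2k/\sqrt B$,
\begin{subequations}
\label{eqn:Phi}
\begin{align}
\Phi_t&=\mathcal N\det\mathsf A(z)\det\mathsf A(-z)~,\\
\Phi_s&=\Gamma(-\nu)D_\nu'(z)D_\nu'(-z)~.
\end{align}
\end{subequations}
At $B=0$, $\Phi_s=r$, and $\Phi_t$ is $F_t(0)$ with all $s_j$ and $c_j$
set to one. The bound (\ref{eqn:rem}) is uniform in $B$, $B_{so}$ and
$B_3$.

To derive it, write the Cooperon as an integral over closed diffusive
paths reflected at the walls~\cite{CS}. Each path carries its weight in
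the spinless problem at $B=0$, multiplied by the trace of an ordered
product of phases, spin rotations and damping factors. This trace has
modulus at most $1$ for the singlet and $3$ for the triplet. Compare
four geometries: the channel, the two half-planes obtained by removing
one wall, and the plane. From the channel subtract the planar value and
the total excess of each half-plane over the plane. A path that avoids
one of the lines $y=\pm W/2$ does not sense whether that line is a
wall, so its contributions cancel in pairs. What remains are the paths
that touch both lines, with each geometry occurring once.

The spinless weights of these paths follow by inclusion and exclusion,
making neither, one or both of the lines absorbing. An interval with
zero, one or two absorbing ends has the determinant $r\sinh rW$,
$\cosh rW$ or $\sinh(rW)/r$. At given $k$ the weights are therefore the
$B_\varphi$ derivatives of $2\ln\tanh rW$ for the channel, of
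$\ln\tanh rW$ for each half-plane, and of $\ln(1-e^{-2rW})$ for the
plane. Their sum is at most $9(W/r)/(e^{2rW}-1)$. Multiply by
$2\sigma_0/W$, by $4$ for the spin traces, and by $2$ for the two
values of the field. The integral
$\int dk\,e^{-2rW}/r=2K_0(2W/L_\varphi)$ then gives
Eq.~(\ref{eqn:rem}).

By translation invariance, the excess of the two half-planes equals the
effect of cutting the plane with a wall at $y=0$. It is given by a
gluing formula of the standard kind~\cite{BFK}. Let $\hat Y_L$ and
$\hat Y_R$ be the matrix solutions that decay on the two sides and
equal $1$ at $y=0$. Put $\mathsf M_L=\mathcal D\hat Y_L(0)$ and
$\mathsf M_R=-\mathcal D\hat Y_R(0)$. The Wronskian argument used above
gives $\dot{\mathsf M}_{L,R}=\int dy\,\hat Y_{L,R}^\dagger\hat Y_{L,R}$.

Relative to an absorbing line at $y=0$, the cut adds
$\hat Y_{L,R}\mathsf M_{L,R}^{-1}\hat Y_{L,R}^\dagger$ to the Green
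function on the two sides. The uncut plane adds instead
$\hat Y(\mathsf M_L+\mathsf M_R)^{-1}\hat Y^\dagger$, where $\hat Y$
equals $\hat Y_L$ or $\hat Y_R$ according to the side. The cut
therefore changes $R$ by $\partial\ln\Phi/\partial B_\varphi$, with
\begin{equation}
\Phi=\frac{\det\mathsf M_L\,\det\mathsf M_R}
{\det(\mathsf M_L+\mathsf M_R)}
=\pm\frac{\det\mathcal DY_L\,\det\mathcal DY_R}
{\det\begin{pmatrix}Y_L&Y_R\\ \mathcal DY_L&\mathcal DY_R\end{pmatrix}}~.
\end{equation}
In the last form $Y_L$ and $Y_R$ are any bases of decaying solutions.
Building them from $D_{\nu_j}(-z)$ and $D_{\nu_j}(z)$ and using
Eq.~(\ref{eqn:N}) gives Eq.~(\ref{eqn:Phi}).

The change of $R$ is positive in each sector, because the cut lowers
$\mathcal H$. Its integral over $k$ is bounded by the weight of the
paths that touch $y=0$, which is proportional to $L_\varphi$. So
Eq.~(\ref{eqn:edge}) converges and needs no cutoff. At $B=0$ the
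singlet part of $\mathcal E$ is $\pi L_\varphi$. The planar formula is
thus approached only as $1/W$, and the edge term removes this slow
dependence.

$(ii)$ For a narrow channel we set $B_3=0$, but allow $\mathbf Q_x$ and
$\mathbf Q_y$ to have different lengths and to make any angle $\theta$.
This covers coexisting Rashba and linear Dresselhaus terms and any
direction of the channel. Define
\begin{equation}
Q_\perp=Q_y\sin\theta~,\quad Q_\parallel=Q_y\cos\theta~,\quad
\Xi=Q_xQ_\perp~.
\end{equation}
In a [001] well with Rashba and Dresselhaus wave numbers $Q_R$ and
$Q_D$, $\Xi=|Q_R^2-Q_D^2|$. Let $\epsilon=Q_xW\to0$, with
$Q_yW=O(\epsilon)$, $BW^2=O(\epsilon^2)$, and $W/L_\varphi$ of order
$\epsilon^2$. In this region the dephasing, orbital and spin relaxation
rates compete, and antilocalization crosses over to localization. We
temporarily set $W=1$.

The transformation $e^{-iy\mathbf Q_y\cdot\mathbf S}$ turns
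$\mathcal D$ into $\partial_y$~\cite{AF,kettemann}. It replaces
$\mathbf Q_x$ by its image under a rotation about $\mathbf Q_y$ through
the angle $Q_yy$. Let $\bar Q\mathbf n$ be the average of this vector
over $y$, with $|\mathbf n|=1$ and $\bar Q=Q_x+O(\epsilon^3)$. Then
$\mathcal H=-\partial_y^2+(K+a)^2+B_\varphi$, where
$K=k+\bar Q\,\mathbf n\cdot\mathbf S$ and
\begin{equation}
a=yX-\frac{\Xi Q_y}{2}\left(y^2-\frac1{12}\right)S_1
-\frac{\Xi Q_y^2}{6}\,y^3S_3+O(\epsilon^5)~.
\end{equation}
Here $X=B/2+\Xi S_3$, the axis $3$ is normal to the plane, and the axis
$1$ lies in the plane and is normal to $\mathbf Q_y$.

For $k=O(\epsilon)$, three eigenvalues are $O(\epsilon^2)$ and the
others are close to $\pi^2$ or larger. The constant mode couples to the
higher modes through $y\{K,X\}+O(\epsilon^4)$, which is
$O(\epsilon^3)$. On functions of zero mean,
$\langle y(-\partial_y^2)^{-1}y\rangle=1/120$. Eliminating the higher
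modes shows that the three low eigenvalues are, up to $O(\epsilon^7)$,
those of
\begin{align}
\mathcal H_{\rm eff}={}&K^2+B_\varphi+\frac{X^2}{12}
+\frac{\Xi^2Q_y^2S_1^2}{720}\nonumber\\
&-\frac{\Xi Q_y^2XS_3}{240}-\frac{\{K,X\}^2}{120}~.
\label{eqn:heff}
\end{align}

Let $|m\rangle$ be the eigenstates of $\mathbf n\cdot\mathbf S$, and put
$\chi_m=\langle m|S_3^2|m\rangle=1-m^2/2$. Consider the window
$|q|\leq\bar Q/4$, where $q=k+m\bar Q$. There the level $q^2$ of $K^2$
lies at least $\bar Q^2/2$ below the other two, while the remaining
terms of Eq.~(\ref{eqn:heff}) are $O(\epsilon^4)$. The diagonal
elements needed are
\begin{align*}
\langle m|S_1^2|m\rangle&=m^2\sin^2\theta+\chi_m\cos^2\theta
+O(\epsilon^2)~,\\
\langle m|\{K,X\}^2|m\rangle&=\chi_m\Xi^2Q_x^2
+O(\epsilon^8+\epsilon^5|q|)~.
\end{align*}
The term $X^2/12$ connects $m$ to $m\pm1$ with an amplitude of modulus
$B\Xi/(12\sqrt2)$, across a gap $Q_x^2$ at $q=0$. It also connects
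$m=1$ to $m=-1$ with modulus $\Xi^2/24$, across a gap $4Q_x^2$.
Second-order perturbation theory then gives the lowest eigenvalue as
$q^2+\gamma_m+O(\epsilon^7+\epsilon^5|q|)$, where
\begin{align}
\gamma_m={}&B_\varphi+\frac{B^2}{48}+\frac{\chi_m\Xi^2}{12}
+\frac{\Xi^2(m^2Q_\perp^2+\chi_mQ_\parallel^2)}{720}\nonumber\\
&-\chi_m\Xi^2\left(\frac{Q_y^2}{240}+\frac{Q_x^2}{120}\right)\nonumber\\
&-\frac{\chi_mB^2Q_\perp^2}{144}-\frac{m^2\Xi^2Q_\perp^2}{2304}~.
\end{align}

It remains to integrate $R(B)-R(0)$ over $k$. Since $\gamma_m$ is of
order $\epsilon^4$, the error in this eigenvalue contributes
\[
\int dq\,\frac{O(\epsilon^7+\epsilon^5|q|)}{(q^2+\epsilon^4)^2}
=O(\epsilon)~.
\]
The other two low eigenvalues are of order $\epsilon^2$ and change with
the field by $O(\epsilon^4)$, and the high ones contribute $O(1)$ to
$R$. Over a window of length $O(\epsilon)$ both give $O(\epsilon)$.
Outside the windows $d(k)$ is at least of order $\epsilon$, so
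Eq.~(\ref{eqn:bound}) again gives $O(\epsilon)$. Extending the integral
of $(q^2+\gamma_m)^{-1}$ to all $q$ changes its field-dependent part by
the same order. The singlet is treated in the same way with
$\mathbf S=0$. Restoring $W$,
\begin{widetext}
\begin{subequations}
\label{eqn:narrow}
\begin{align}
\frac{\Delta\sigma(B)}{\sigma_0}&=\frac{2\pi}{W}
\left[\frac1{\sqrt{\gamma_s}}-\frac1{\sqrt{\gamma_0}}
-\frac2{\sqrt{\gamma_1}}\right]_{0}^{B}+O(Q_xW)~,\qquad
\gamma_s=B_\varphi+\frac{B^2W^2}{48}~,\\
\gamma_0&=B_\varphi+\frac{B^2W^2}{48}\left(1-\frac{Q_\perp^2W^2}{3}\right)
+\frac{\Xi^2W^2}{12}\left[1-W^2\left(\frac{Q_x^2}{10}
+\frac{Q_\parallel^2}{30}+\frac{Q_\perp^2}{20}\right)\right],\\
\gamma_1&=B_\varphi+\frac{B^2W^2}{48}\left(1-\frac{Q_\perp^2W^2}{6}\right)
+\frac{\Xi^2W^2}{24}\left[1-W^2\left(\frac{Q_x^2}{10}
+\frac{Q_\parallel^2}{30}+\frac{13Q_\perp^2}{480}\right)\right],
\end{align}
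\end{subequations}
\end{widetext}
where $[\cdots]_0^B$ is the value at $B$ minus the value at zero field.
For the Rashba term alone, the square brackets in $\gamma_0$ and
$\gamma_1$ are $1-\frac3{20}Q^2W^2$ and $1-\frac{61}{480}Q^2W^2$.
Expanding the zeros of $\det\tilde{\mathsf C}$ and $\det\mathsf C$ in
$QW$ gives the same two numbers, which is a further check on
Eq.~(\ref{eqn:main}).

Without the corrections of relative order $\epsilon^2$,
Eq.~(\ref{eqn:narrow}) is the narrow-wire formula of
Ref.~\cite{kettemann}. The leading term is of order
$\sigma_0/\epsilon^2$, so these corrections are of order $\sigma_0$
however narrow the wire is. Once they are included, the absolute error
vanishes with $\epsilon$. They cannot be obtained from the lowest
transverse mode alone, which gives $1/20$ in place of
$3/20$~\cite{WK10}. Nor can the field be represented by one rate common
to all modes. In $X=B/2+\Xi S_3$ the SO interaction acts as a
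spin-dependent flux. Its cross term with $B$ mixes the triplet modes
and lowers their orbital dephasing rates below that of the singlet.

In summary, the digamma formula for the Bychkov-Rashba plane has been
extended to an exact formula for a diffusive channel of any width. One
quadrature remains, and the parameters are the planar ones together
with $W$, so channels of different widths can be fitted with a single
$B_{so}$. Wide channels are described by the edge term
(\ref{eqn:wide}) and narrow ones by the closed form
(\ref{eqn:narrow}). When Rashba and linear Dresselhaus terms coexist,
Eq.~(\ref{eqn:GY}) still holds but the separation (\ref{eqn:psi}) does
not, and for that case only the narrow-channel result is explicit.

\end{document}
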